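\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\st}{\mathrm{Stab}}
\newcommand{\supp}{\mathrm{Supp}\,}
\newcommand{\td}{\mathrm{trdeg}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{klem}[equation]{Key Lemma}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par{\it #1.}\ }{\hfill{\it Q.E.D.}\par\vskip10pt}

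\title{The Growth Condition in the Unicity Theorem for Polarized Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Corvaja and Noguchi proved that two non-degenerate entire curves $f_i$ in polarized semi-abelian varieties $(A_i,D_i)$ with $\supp f_1^*D_1\subset\supp f_2^*D_2$ are related by an \'etale morphism, provided that the counting functions $\nu_1,\nu_2$ of the two supports have the same order of magnitude. We show that $\nu_2=o(\nu_1^2)$ suffices, which is optimal. If $\dim A_1\ge2$, any bound $\nu_2=O(\nu_1^m)$ suffices.

The method also reduces the error term $\epsilon T_f(r)$ in the second main theorem of Noguchi, Winkelmann and Yamanoi, and in their estimate for subvarieties of codimension two, to $T_f(r)^{1/2+\epsilon}$. The exponent $1/2$ is best possible. The curves may have infinite order.
\end{abstract}

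\section{Introduction and main results.}

This paper examines how much of the growth hypothesis in the unicity theorem of Corvaja and Noguchi \cite{cn} is needed.

For $i=1,2$, let $D_i$ be an irreducible reduced divisor with $\st(D_i)=\{0\}$ on a semi-abelian variety $A_i$, and let $f_i:\C\to A_i$ be a non-degenerate holomorphic curve. Put
$$
\nu_i(r)=N_1(r,f_i^*D_i)
$$
(the notation is explained in \S2). Extending a theorem of Yamanoi \cite{y04}, Corvaja and Noguchi obtained the conclusion of the next theorem from \eqref{incl} and the condition $\nu_1\sim\nu_2\,||$. They showed by an example that this condition cannot simply be dropped. In their example $\dim A_1=1$ and $\nu_2\sim\nu_1^2$. Our first result says that both features matter.

\begin{thm}\label{main}
Assume that
\begin{equation}\label{incl}
\underline{\supp f_1^*D_1}_\infty\subset\underline{\supp f_2^*D_2}_\infty,
\end{equation}
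and that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\nu_2(r)=o(\nu_1(r)^2)\,||$;
\item[\rm(ii)] $\dim A_1\ge2$, and $\nu_2(r)=O(\nu_1(r)^m)\,||$ for some $m$.
\end{enumerate}
Then $f_2=\phi\circ f_1$ for a finite \'etale morphism $\phi:A_1\to A_2$ with $D_1\subset\phi^*D_2$.
\end{thm}

Since $r=O(\nu_1(r))\,||$, we obtain a statement in which the two curves are not compared at all.

\begin{cor}
If $\dim A_1\ge2$ and $f_2$ has finite order, then \eqref{incl} alone implies the conclusion of Theorem \ref{main}.
\end{cor}

{\bf N.B.} (i) The $o$ in condition (i) cannot be replaced by $O$, even for $A_1=A_2=\G_m$ (Example \ref{ex1}).

(ii) For $\dim A_1\ge2$ the conclusion can fail when $\log\nu_2\sim\nu_1$ (Example \ref{ex2}). We expect $\log\nu_2=o(\nu_1)$ to suffice there, but we have not proved this. The range between polynomial and exponential growth is left open.
\medskip

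The proof in \cite{cn} rests on two estimates of Noguchi, Winkelmann and Yamanoi \cite{nwy08}, whose error term $\epsilon T_f(r)$ is the source of the condition $\nu_1\sim\nu_2$. The same error term appears in the later work of Levin and J.~T.-Y.~Wang \cite{lw} and of Z.~Wang \cite{w}. We determine its true exponent.

\begin{thm}\label{sqrt}
Let $f:\C\to A$ be a non-degenerate holomorphic curve in a semi-abelian variety, and let $\epsilon>0$.
\begin{enumerate}
\item[\rm(i)] If $Z\subset A$ is a closed subscheme of codimension at least two, then
$$N(r,f^*Z)\le T_f(r)^{1/2+\epsilon}\,||.$$
\item[\rm(ii)] If $D$ is a reduced divisor on $A$, and $\bar D$ is its closure in the compactification of \eqref{smt} below, then
$$T_f(r,c_1(\bar D))\le N_1(r,f^*D)+T_f(r)^{1/2+\epsilon}\,||.$$
\end{enumerate}
\end{thm}

{\bf N.B.} (i) Neither exponent $1/2$ can be lowered (Example \ref{ex1}). Our exceptional sets have finite logarithmic measure, whereas those of \cite{nwy08} have finite Lebesgue measure.

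(ii) The closest earlier result is due to Yao \cite{yao}. For curves of finite order in $\G_m^n$, that paper describes $f^{-1}Z$ up to a polylogarithmic remainder, and obtains (i) for reduced $Z$ without $\epsilon$ or exceptional set. It reports that Binyamini had noted such a polylogarithmic bound for exponential sums. Dolce and Zucconi \cite{dz} prove related bounds for algebraic curves in abelian varieties.
\medskip

Both theorems come from a counting result. Let $V=\Lie A$, and write $f=\exp g$ with $g:\C\to V$ entire. For an irreducible subvariety $Z\subsetneq A$, let $Z^\circ$ be the set of smooth points of $Z$ lying on no positive-dimensional coset contained in $Z$. Put
$$
S(r)=\{|z|<r;\ f(z)\in Z^\circ,\ \C g'(z)+T_{f(z)}Z\ne V\}.
$$
The last condition is automatic if $Z$ has codimension at least two.

\begin{thm}\label{count}
Let $f$ be non-degenerate and $\epsilon>0$. Then $\#f(S(r))\le T_f(r)^\epsilon\,||$. If $g(\C)$ lies on no algebraic curve in $V$, then $\#S(r)\le T_f(r)^\epsilon\,||$.
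\end{thm}

As in \cite{yao}, we follow the strategy of Pila and Zannier \cite{pz}: intersection points give lattice points, and an abundance of lattice points is confronted with the theorem of Ax \cite{ax}. A transcendental $g$ is not definable in any o-minimal structure, so we count lattice points near polynomial approximations (compare Habegger \cite{h}). Because $A$ need not be compact, the resulting approximate relations must then be made exact, which we do by means of a valuation.

We deduce Theorems \ref{main} and \ref{sqrt} from Theorem \ref{count} in \S3 and \S4, and prove Theorem \ref{count} in \S5 and \S6.

\section{Notation and preliminaries.}

(a) We write $\Delta(r)=\{|z|<r\}$. The symbol $||$ means that an estimate holds outside a set of $r$ of finite logarithmic measure, which may depend on $\epsilon$. By $\phi\sim\psi$ we mean $\phi=O(\psi)$ and $\psi=O(\phi)$. Condition \eqref{incl} is inclusion outside a bounded set. We denote by $N$ and $N_1$ the counting functions with and without multiplicities. A curve is {\it non-degenerate} if its image is Zariski dense, and a {\it coset} is a translate of a semi-abelian subvariety.

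Let $0\to\G_m^t\to A\to A_0\to0$ be a semi-abelian variety of dimension $n\ge1$. Write $A=V/\Lambda$, and let $\varpi:V\to\Lie A_0$ be the projection. The coordinates of $\Lie\G_m^t$ extend uniquely to linear forms $l_1,\dots,l_t$ on $V$ that are purely imaginary on $\Lambda$. Put
$$
\varphi(u)=|\varpi u|^2+\sum_i\log\bigl(1+|e^{l_i(u)}|^2\bigr).
$$
Then $dd^c\varphi$ induces a K\"ahler form on the $(\mathbf P^1)^t$-bundle $\hat A$ over $A_0$ that compactifies $A$ (cf.\ \cite{nwy02}). By Jensen's formula we may take as order function of a non-constant $f=\exp g$
\begin{equation}\label{order}
T_f(r)=\int_0^{2\pi}\varphi(g(re^{i\theta}))\frac{d\theta}{2\pi}
\ \sim\ 1+\|\varpi g\|_2^2+\sum_i\|\Re\, l_i(g)\|_1 .
\end{equation}
Here $\|\cdot\|_p$ is the $L^p$ mean on $|z|=r$. We have $r=O(T_f(r))$. A homomorphism increases $T_f$ by at most a bounded factor, and an isogeny preserves it up to $\sim$.

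Put $H=T_f(r)$ and $\Delta_a=\Delta\bigl(r+ar(\log H)^{-2}\bigr)$. Call $r$ {\it regular} if $T_f$ is at most $2H$ at the radius of $\Delta_5$. By Borel's growth lemma, the other $r$ have finite logarithmic measure. For regular $r$, the Poisson and Schwarz formulas give
\begin{equation}\label{size}
|g|=O(H\log^2H),\qquad|\varpi g|=O(H^{1/2}\log H)\qquad\text{on }\Delta_4 .
\end{equation}
Hence each fixed derivative of $g$ is at most $H^2$ on $\Delta_3$, once $r$ is large.

We quote two results. Let $f$ be non-degenerate and $D$ a reduced divisor. By \cite{nwy08} (Main Theorem, \S3 and \S4), there is a smooth equivariant compactification of $A$ for which
\begin{equation}\label{smt}
\begin{split}
&T_f(r,c_1(\bar D))\le N(r,f^*D)+O(\log T_f(r))\,||,\\
&N_1(r,f^*D)\sim T_f(r)\,||\qquad\text{if $\st(D)$ is finite.}
\end{split}
\end{equation}
Next, $Z^\circ$ is Zariski open in $Z$, and is non-empty if $\st(Z)$ is finite (\cite{n81}, \S4; \cite{ab}). By induction on the dimension, every closed algebraic subset of $A$ is therefore a finite union of sets
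\begin{equation}\label{strata}
q^{-1}(\tilde Z^\circ),\qquad q:A\to\tilde A=A/B,
\end{equation}
where $B$ is a semi-abelian subvariety and $\tilde Z\subset\tilde A$ is irreducible.
\medskip

(b) From now on $f$ is non-degenerate. Let $\cR=\C[z,g,g',g'',\dots]$ be the ring generated by $z$ and the coordinates of these maps, and let $K$ be its field of fractions, with the derivation $d/dz$. If $\delta$ is a $\C$-derivation of a field $L$ and $x\in A(L)$, then $\delta\log x\in V(L)$ denotes the tangent vector $\delta x$ translated to the origin.

\begin{lem}\label{small}
Let $h$ run through the unit sphere of a finite-dimensional subspace of $\cR$, and let $r$ be large and regular. Uniformly in $h$, there are $O(\log^3H)$ zeros of $h$ in $\Delta_2$, and $\log|h|\ge-O(\log^4H)$ at the points of $\Delta_1$ at distance at least $H^{-4}$ from these zeros.
\end{lem}

\begin{pf}
We have $|h|\le H^{O(1)}$ on $\Delta_3$, while $\max_{|z|\le1}|h|$ is bounded below. Jensen's formula gives the first assertion. Divide $h$ by the Blaschke product of its zeros in $\Delta_2$. By Harnack's inequality, the logarithm of the modulus of the quotient is at least $-O(\log^3H)$ on $\Delta_1$. Each Blaschke factor has modulus at least $H^{-6}$ at the points considered.
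\end{pf}

In particular, a non-constant $h\in\cR$ takes each value $O(\log^3H)$ times in $\Delta(r)$.

\begin{lem}\label{dense}
{\rm(i)} The formal curve $\alpha(\zeta)=\exp(g(z+\zeta)-g(z))\in A(K[[\zeta]])$ is Zariski dense in $A$ over every extension of $K$.

{\rm(ii)} Let $(L,\partial)$ be a differential extension of $K$. If $x\in A(L)$ and $\partial\log x=g'$, then $x$ is a generic point of $A$ over the constants of $L$.
\end{lem}

\begin{pf}
Take finitely many $\C$-linearly independent rational functions that are regular at $0\in A$. Their Taylor coefficients along $\alpha$ form a matrix over $\cR$. It has full rank at $z=0$, since $f-f(0)$ is non-degenerate. This proves (i). If $\psi$ is defined over the constants and $\psi(x)=0$, then $\psi(x+\alpha(\zeta))=\sum\partial^j(\psi(x))\zeta^j/j!=0$, so $\psi=0$.
\end{pf}

\begin{lem}\label{cluster}
Let $Z\subsetneq A$ be a closed subscheme. For large regular $r$, the divisor $f^*Z$ has degree $O(\log^4H)$ on every disc of radius $H^{-3}$ centred in $\Delta(r)$.
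\end{lem}

\begin{pf}
Cover $A_0$ by the interiors of finitely many compact sets $U'$, each contained in an affine open set $U$ with $A|_U=U\times\G_m^t$. Let $y$ be the fibre coordinates. On the concentric disc $\Delta'$ of radius $8H^{-3}$, the map $g$ varies by $O(1/H)$. So $f(\Delta')$ lies over one $U'$, and each $|y_i\circ f|$ varies on $\Delta'$ by a bounded factor.

Fix a non-zero $\psi=\sum_{\chi\in X}\psi_\chi y^\chi$ in the ideal of $Z$, with $0\ne\psi_\chi\in\C[U]$. Let $\partial$ be the derivation of $K\otimes\C[A|_U]$ that is the sum of $d/dz$ and the invariant vector field $g'$. Then $\partial^j\psi=\sum_{\chi\in X}\psi_{j\chi}y^\chi$ with $\psi_{j\chi}\in K[U]$. The matrix $(\psi_{j\chi})$ has rank $\#X$ at every $a\in U(\bar K)$. Indeed, a vector $(c_\chi)$ in its kernel gives a function $\sum c_\chi\psi_\chi y^\chi$ vanishing on $(a,1)+\alpha(\zeta)$, and Lemma \ref{dense} applies. Hence its rows generate the free module $K[U]^X$, and there are identities
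$$
h\,y^\chi=\sum_{j\le j_0}b_{\chi j}\,\partial^j\psi\qquad(\chi\in X),
$$
with $0\ne h\in\cR$ and $b_{\chi j}\in\cR\otimes\C[U]$.

By Lemma \ref{small}, the given disc contains a point $z_1$ with $\log|h(z_1)|\ge-O(\log^4H)$. Put $M=\max_{\chi\in X}|y^\chi(f(z_1))|$. Then some derivative of $\psi\circ f$ of order at most $j_0$ has modulus at least $M\exp(-O(\log^4H))$ at $z_1$. On the other hand, $\psi\circ f=O(M)$ on $\Delta'$. Cauchy's estimate and Jensen's formula finish the proof.
\end{pf}

\section{Proof of Theorem \ref{main}.}

Theorem \ref{count} does not bound the fibres of $f$ when $g(\C)$ lies on an algebraic curve. We treat these first, using two uniform bounds for the number of integer points of size at most $M$ on an irreducible affine variety over $\Q$ of bounded degree.
\begin{itemize}
\item A plane curve of degree at least $2$ has $O(M^{1/2+\epsilon})$ such points (Bombieri--Pila \cite{bp}).
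\item A surface of degree at least $4$ which is not a cylinder over a curve has $O(M^{1+\epsilon})$ such points (Vermeulen \cite{ve}, Theorem 1.2).
\end{itemize}
Both bounds also hold for complex varieties not defined over $\Q$, since the integer points then lie on the intersection with a distinct conjugate.

\begin{lem}\label{fibre}
Let $\dim A\ge2$, and let $g(\C)$ lie on an irreducible algebraic curve $\Gamma$. Then
$$\sup_{a\in A}\#\bigl(f^{-1}(a)\cap\Delta(r)\bigr)\le T_f(r)^{1/2+\epsilon}\,||.$$
\end{lem}

\begin{pf}
Passing to a quotient, we may assume that $A$ is $\G_m^2$, an extension of an elliptic curve by $\G_m$, or an abelian variety. By Lemma \ref{small} and \eqref{size}, it suffices to count, uniformly over the translates $\Gamma'$ of $\Gamma$, the points $\lambda\in\Lambda\cap\Gamma'$ with $|\lambda|\le M^2$ and $|\varpi\lambda|\le M$. Here $M=O(H^{1/2}\log H)$, and we need the bound $O(M^{1+\epsilon})$. Note that $\varpi$ is non-constant on $\Gamma$ if $A_0\ne0$.

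Suppose that $\Gamma$ is a line with direction $v$. Since $\exp(\C v)$ is Zariski dense, it is neither a one-dimensional torus nor an elliptic curve. Hence $\Lambda\cap\C v$ is zero in the first case and has rank at most one in the others. This gives $O(M)$ points.

Suppose that $\Gamma$ is not a line. In the first case we apply \cite{bp}. In the second case $l_1$ is non-constant on $\Gamma'$, so the points lie on the real algebraic curve $\Gamma'\cap\{\Re\, l_1=0\}$. Its image under $\varpi$ has bounded degree, and we get $O(M)$ points. In the third case they lie on the surface $\Gamma'\times\overline{\Gamma'}$ in $\Lambda\otimes\C=V\oplus\overline V$, the bar denoting complex conjugation. This surface has degree at least $4$ and contains no line, so \cite{ve} applies.
\end{pf}

After translations we may assume $f_i(0)=0$. By the logarithmic Bloch--Ochiai theorem \cite{n81}, the Zariski closure $A$ of the image of $f=(f_1,f_2)$ is a semi-abelian subvariety of $A_1\times A_2$. The projections $p_i:A\to A_i$ are surjective. As in \cite{cn}, everything depends on the following inclusion.

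\begin{klem}\label{key}
Under the assumptions of Theorem \ref{main}, $p_1^{-1}D_1\subset p_2^{-1}D_2$.
\end{klem}

\begin{pf}
Write $T_i=T_{f_i}$. By \eqref{smt}, $T_i\sim\nu_i\,||$, so $T_f\sim T_1+T_2$ is bounded by a power of $T_1\,||$.

Suppose that a component $F$ of $p_1^{-1}D_1$ is not contained in $p_2^{-1}D_2$. Then $Z=F\cap p_2^{-1}D_2$ has codimension at least two. The divisor $F$ comes from a divisor with finite stabilizer on $A/(\ker p_1)^0$, which is isogenous to $A_1$. So \eqref{smt} and \eqref{incl} give
$$
T_1(r)\sim N_1(r,f^*F)\le N_1(r,f^*Z)+O(\log r)\,||.
$$
We reach a contradiction by showing that $f^{-1}Z\cap\Delta(r)$ has $O(T_1^{1-c})\,||$ points for some $c>0$.

Consider one piece \eqref{strata} of $Z$, and write $\tilde f=q\circ f=\exp\tilde g$ and $\tilde A=\tilde V/\tilde\Lambda$. By Theorem \ref{count}, we may assume that $\tilde g(\C)$ lies on an irreducible algebraic curve $\Gamma$, and it is enough to prove
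\begin{equation}\label{goal}
\sup_a\#\bigl(\tilde f^{-1}(a)\cap\Delta(r)\bigr)=O(T_1^{1-c})\,||.
\end{equation}
A translate of $B_1=p_1(B)$ lies in $D_1$. If $\dim A_1\ge2$, then $D_1$ is not a coset, so $\dim A_1/B_1\ge2$. The curve $f_1\bmod B_1$ is a quotient of $\tilde f$, and Lemma \ref{fibre} applied to it gives \eqref{goal}.

Now let $A_1=\C/\Lambda_1$, with $\Lambda_1$ of rank $d\in\{1,2\}$. Then $B_1=0$, so the lift $g_1$ of $f_1$ is a linear coordinate of $\tilde g$, which we call $\tau$. For large $r$ regular for $f_1$, we have $|g_1|\le M=T_1^{1/d+\epsilon}$ on $\Delta(r)$, and $g_1$ takes each value there at most $T_1^\epsilon$ times.

{\it Case 1: $\Gamma$ is not the graph of a polynomial map of $\tau$.} We use D\"orge's argument \cite{do}. Over finitely many sectors at infinity, $\Gamma$ consists of graphs of Puiseux series $\gamma(\tau)$, none of them a polynomial. For a large fixed $N$ we thus have $\gamma^{(N)}(\tau)=\tau^{-\alpha}(v+o(1))$, with $v\ne0$ and $\alpha\ge1$.

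Fix $0\ne\omega\in\Lambda_1$. Suppose that $\gamma$ takes values congruent modulo $\tilde\Lambda$ at $N+1$ of the points $\tau_0+j\omega$, where $j$ is an integer with $0\le j\le\ell\le|\tau_0|^{1/2}$. The $N$-th divided difference at these points equals $\tau_0^{-\alpha}(v+o(1))/N!$, so it is non-zero for large $\tau_0$. It also lies in $\omega^{-N}Q^{-1}\tilde\Lambda$ for a positive integer $Q\le\ell^{N^2}$. Hence $|\tau_0|=O(\ell^{N^2})$. On a fibre of $\tilde f$, therefore, $g_1$ takes $O(M^{d-1/(2N^2)})$ values of modulus between $M^{1/2}$ and $M$. It takes $O(M^{d/2})$ smaller values. This proves \eqref{goal}.

{\it Case 2: $\tilde g=P(g_1)$ for a polynomial map $P$.} Let $e$ be the largest of the numbers $2\deg\varpi P$ and $\deg l_i(P)$, formed for $\tilde A$. By \eqref{order}, $T_{\tilde f}=O(M^e)$. If $e<2d$, then Lemma \ref{fibre} for $\tilde f$ gives \eqref{goal}.

Let $e\ge2d$. By \eqref{order}, $T_1^2=O(1+\|g_1\|_d^{2d})$. If $\deg\varpi P\ge d$, this is $O(1+\|\varpi\tilde g\|_2^2)$ by the Cauchy--Schwarz inequality. If $\deg l_i(P)\ge2d$, it is $O(1+\|l_i(\tilde g)\|_{1/2})$, which is $O(1+\|\Re\, l_i(\tilde g)\|_1)$ by Kolmogorov's inequality for conjugate functions. Either way $T_1^2=O(T_{\tilde f})=O(T_1+T_2)$, contrary to assumption (i).
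\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We conclude as in \cite{cn}. Let $F$ be a component of $p_1^{-1}D_1$, and let $a\in\ker p_1$. By Key Lemma \ref{key}, $F$ and $F+a$ are components of $p_2^{-1}D_2$, so both are mapped onto $D_2$. Thus $p_2(a)\in\st(D_2)=\{0\}$, and $a=0$. Hence $p_1$ is an isomorphism. The surjective homomorphism $\phi=p_2\circ p_1^{-1}$ satisfies $\phi\circ f_1=f_2$ and $D_1\subset\phi^*D_2$. The group $(\ker\phi)^0$ preserves every component of $\phi^{-1}D_2$, in particular $D_1$, so it is trivial.
\end{pf}

\begin{ex}\label{ex1}{\rm
Take $A_i=\G_m$, $D_i=\{1\}$, $f_1=e^{2\pi iz}$ and $f_2=e^{2\pi iz^2}$. Then \eqref{incl} holds, $\nu_1\sim r$ and $\nu_2\sim r^2$, but $f_1$ and $f_2$ are algebraically independent. The curve $f=(f_1,f_2)$ has $T_f\sim r^2$ and passes through $(1,1)$ at every integer. So $Z=\{(1,1)\}$ and $D=\{(x-1)(y-1)=0\}$ show that the exponents in Theorem \ref{sqrt} are optimal.}
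\end{ex}

\begin{ex}\label{ex2}{\rm
Take $A_1=\G_m^2$, $D_1=\{x+y=1\}$ and $f_1=(e^z,e^{iz})$. Take $A_2=\G_m$, $D_2=\{1\}$ and $f_2=\exp(e^z+e^{iz}-1)$. Then \eqref{incl} holds and $\log\nu_2\sim r\sim\nu_1$, but the dimensions differ.}
\end{ex}

\section{Proof of Theorem \ref{sqrt}.}

By Lemma \ref{cluster}, all multiplicities in $\Delta(r)$ are $O(\log^4H)$ for regular $r$. Since $\log r=O(\log H)$, it is enough to count points.

(i) Decompose the support of $Z$ as in \eqref{strata}. Each $\tilde Z$ has codimension at least two. Theorem \ref{count} and Lemma \ref{fibre}, applied to $q\circ f$, bound the number of points of $\Delta(r)$ over each piece by $O(H^{1/2+2\epsilon})\,||$.

(ii) By \eqref{smt} we have to count the multiple points of $f^*D$. By (i) we may discard a subset of codimension two in $A$. What remains of $D$ is smooth and is covered by pieces \eqref{strata} in which $\tilde Z$ is a divisor. At a multiple point over such a piece, $q\circ f$ is tangent to $\tilde Z$. If $\dim\tilde A\ge2$, we conclude as in (i). If $\dim\tilde A=1$, the point is a zero of the derivative of the lift of $q\circ f$, and Lemma \ref{small} applies. \hfill{\it Q.E.D.}

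\section{A differential equation on $Z$.}

Let $Z$ be as in Theorem \ref{count}. For a field $L\supset K$, call $x\in Z^\circ(L)$ {\it non-transversal} if $Lg'+T_xZ\ne V(L)$. This section proves the following statement.

\begin{prop}\label{rigid}
Let $(L,\partial)$ be a differential extension of $K$, and let $x\in Z^\circ(L)$ be non-transversal. Suppose that $\partial\log x+\partial w=g'$, where $w\in V(L)$ has transcendence degree at most one over the constants of $L$. Then $\partial\log x=0$.
\end{prop}

We need three lemmas. The first is Ax's argument \cite{ax}, over a base field that need not be constant.

\begin{lem}\label{ax}
Let $\C\subset F\subset L$ be fields. Let $\cE$ be a set of $\C$-derivations of $L$ that preserve $F$ and whose common field of constants $C$ lies in $F$. Let $x\in A(L)$ and $w\in V(L)$ satisfy $\delta\log x+\delta w\in V(F)$ for all $\delta\in\cE$. Let $B$ be the smallest semi-abelian subvariety such that $x\bmod B$ is algebraic over $F$. Let $\rho$ be the rank over $L$ of the components of
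$$\omega=d\log x+dw\in\Omega^1_{L/F}\otimes V.$$
Then there is a subspace $W\subset V(C)$ of dimension $\rho$ such that $\Lie B\subset W$ and $w\bmod W$ is algebraic over $F$.
\end{lem}

\begin{pf}
Let $W$ be the common kernel of the linear forms over $C$ that annihilate $\omega$. The Lie derivative along $\delta\in\cE$ sends the closed form $\omega$ to $d(\delta\log x+\delta w)=0$. Apply it to a minimal linear relation among the components of $\omega$, with one coefficient equal to $1$. We find that all the coefficients lie in $C$. Hence $\dim W=\rho$.

Let $P\subset V\times A$ be the locus of $(w,x)$ over $\bar F$. The invariant forms defining $W$ vanish on $P$. So they vanish on the algebraic group generated by $P-P$, which is the image of a power of $P$ under an alternating sum. This connected group is a product $V'\times B$, because a vector group and a semi-abelian variety have no non-trivial isomorphic quotients. Therefore $V'$ and $\Lie B$ lie in $W\otimes\bar F$.
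\end{pf}

\begin{lem}\label{transv}
Let $(L,\partial)$ be a differential extension of $K$, and let $x\in Z^\circ(L)$ be non-transversal. Let $K\subset F\subset L$ be a field and $B$ a semi-abelian subvariety. If $x\bmod B$ is algebraic over $F$ and $\partial\log x\equiv g'\bmod\Lie B$, then $\td_Fx\le\dim B-2$.
\end{lem}

\begin{pf}
The vectors $\delta\log x$, for the $F$-derivations $\delta$ of $L$, form a subspace $T'$ of $\Lie B\cap T_xZ$ of dimension $\td_Fx$. The vector $\xi=g'-\partial\log x\in\Lie B$ is not in $T'$. Otherwise $(\partial+\delta)\log x=g'$ for some such $\delta$, and $x$ would be generic in $A$ by Lemma \ref{dense}.

If $\dim T'\ge\dim B-1$, it follows that $Lg'+T_xZ\supset L\xi+T'=\Lie B$. But $x\bmod B$ is generic in $A/B$, again by Lemma \ref{dense}, so $T_xZ$ maps onto $\Lie(A/B)$. This contradicts non-transversality.
\end{pf}

\begin{lem}\label{growth}
Let $z:X\to\C$ be a connected finite ramified covering, and let $u:X\to V$ be holomorphic. If $\exp u$ is algebraic over $\C(z,u,u',\dots)$, then $u$ is constant.
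\end{lem}

\begin{pf}
Suppose not, and let $M(r)$ be the maximum of $|u|$ over $|z|\le r$. The elementary symmetric functions of the branches of the coordinates of $u$ are entire, bounded by powers of $M(r)$, and not all constant. In particular $\log r=O(\log M(r))$.

Let $T(r)$ be the mean over $|z|=r$ of the subharmonic function $\sum\varphi(u)$, the sum being over the sheets. It is an order function of $\exp u:X\to\hat A$. The affine coordinates of $\exp u$ satisfy equations whose coefficients are differential polynomials in $z$ and the symmetric functions. The order function of an algebroid function is bounded by a multiple of the sum of those of the coefficients of its equation \cite{va}. With $\rho=1/\log M(r)$ and $r_j=r(1+j\rho)$, Cauchy's estimates therefore give
$$T(r_2)=O(\log M(r_3)).$$

Over $\Delta(r_1)$, Poisson's formula bounds $|\varpi u|^2$ and $\Re\, l_i(u)$ by some $Q\sim T(r_2)/\rho$. The function $h=\sum\log(Q+1-l_i(u))$, summed over the sheets, is holomorphic on $\Delta(r_1)$ and has bounded imaginary part. So $h=O(\log Q+\log(1/\rho))$ on $\Delta(r)$. Every summand has non-negative real part, and hence
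$$\log M(r)=O(\log\log M(r_3)).$$
By Borel's lemma, $\log M(r_3)\le2\log M(r)$ for arbitrarily large $r$. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Proposition \ref{rigid}]
We use Seidenberg's embedding theorem (\cite{ppr}, Theorem 1): a finitely generated differential extension of a countably generated differential field of meromorphic functions embeds, over that field, into the meromorphic functions on a smaller domain. Take as base the differential field generated by $z$, $g$ and a countable field of definition of $A$, $Z$ and $Z^\circ$. Adjoin $x$, $w$ and the coefficients of a constant curve containing $w$. We may thus assume that $L$ is the field of meromorphic functions on a disc.

Let $F\supset\C$ be a differential subfield of $L$. Let $w_1\in V(L)$ satisfy $\td_\C w_1\le1$ and $\partial\log x+\partial w_1\in V(F)$. Lemma \ref{ax} gives $B$ and $W$ with
$$\dim B\le\dim W\le\td_Fx+\td_Fw_1 .$$
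If $\td_Fx=\dim B$, then $x+B\subset Z$, so $B=0$. Otherwise $W=\Lie B$ and $w_1$ is transcendental over $F$. In that case every element of $\C(w_1)$ that is algebraic over $F$ is constant. We obtain the following alternative:
\begin{quote}
$(*)$ either $x$ is algebraic over $F$; or $\td_Fx=\dim B-1$, and $w_1$ is non-constant but constant modulo $\Lie B$.
\end{quote}
Take $F=K$ and $w_1=w$. The second possibility contradicts Lemma \ref{transv}. So $x$ is algebraic over $K$, and $w$ is algebraic over $K$ modulo a subspace $W$ of dimension at most one.

{\it Case 1: $w$ is algebraic over $K$.} Then $x$ and $u=g-w$ extend meromorphically to a finite covering $X$ of $\C$. The form $du=d\log x$ has at most simple poles, so $u$ has none, and $x$ is a translate of $\exp u$. By $(*)$ with $w_1=0$, $x$ is algebraic over $\C(u,u',\dots)$. Lemma \ref{growth} shows that $x$ is constant.

{\it Case 2: $w$ is transcendental over $K$.} Then $W$ is a line and $w\bmod W$ is constant. Since $g'-\partial\log x$ spans $W$, we have $W+T_xZ\ne V$. It follows that
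\begin{equation}\label{n-2}
\td_\C x\le n-2 .
\end{equation}
Indeed, otherwise $x$ is a generic point of a divisor $Z$ everywhere tangent to $W$, and then $Z^\circ$ is empty.

Let $\bar g$ be the projection of $g$ along $W$ to a complementary subspace. Apply $(*)$ to $F=\C(\bar g',\bar g'',\dots)$ and $w_1=w-g+\bar g$, which moves on a line parallel to $W$. The second possibility gives $W\subset\Lie B$. Then $x\bmod B$ is generic over $\C$ and algebraic over $F$, so $\td_\C x\ge n-1$, against \eqref{n-2}. Thus $x$ is algebraic over $F$, and it extends to a holomorphic map $X\to\hat A$ on a covering of some finite degree $d$.

At a point mapped to the boundary of $A$, the residue of $d\log x$ is a non-zero cocharacter of $\G_m^t$. It lies in $W$, because $d\log x\equiv dg\bmod W$. Then $W$ is tangent to a subtorus, modulo which $x$ is a translate of $f$. This again contradicts \eqref{n-2}, so $x(X)\subset A$.

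The sum of the branches of $x$ is now an entire curve $\exp G$ with $G'\equiv d\cdot g'\bmod W$. It is algebraic over $F\subset\C(G',G'',\dots)$, so $G$ is constant by Lemma \ref{growth}. Hence $g'$ and $\partial\log x$ take their values in $W$, and $x$ moves in a translate of $\exp W$. If $x$ were not constant, its Zariski closure would be a positive-dimensional coset in $Z$, which is excluded.
\end{pf}

\section{Proof of Theorem \ref{count}.}

\noindent{\bf (a) A generic intersection point.}
Suppose that the theorem is false. By Lemma \ref{cluster} there are $\epsilon>0$, regular radii $r_j\to\infty$, and sets $\Sigma_j\subset S(r_j)$ of at least $H_j^{2\epsilon}$ points at mutual distances at least $H_j^{-3}$, where $H_j=T_f(r_j)$. If $g(\C)$ lies on an algebraic curve, we may also take $f$ injective on each $\Sigma_j$.

Let $I$ be the disjoint union of the $\Sigma_j$. Call a subset of $I$ {\it thin} if it meets $\Sigma_j$ in $O(H_j^\epsilon)$ points. Choose an ultrafilter on $I$ containing no thin set, and let $\LL$ be the corresponding ultrapower of $\C$. Relations between elements of $\LL$ are meant to hold on a set in the ultrafilter. The point of $\Sigma_j$ and the number $H_j$ define elements $s,H\in\LL$. Put
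\begin{align*}
\cO&=\{a\in\LL;\ |a|\le\exp(H^\beta)\text{ for every real }\beta>0\},\\
\m&=\{a\in\LL;\ |a|\le\exp(-H^\beta)\text{ for some real }\beta>0\}.
\end{align*}
Then $\cO$ is a valuation ring with maximal ideal $\m$. Let $v$ be its valuation.

Suppose that each $\Sigma_j$ is partitioned into $O(H_j^\theta)$ {\it cells}, for some $\theta<\epsilon$. The functions constant on the cells define an algebraically closed subfield $k\subset\LL$, which we call a {\it base field}. Its residue field is denoted by $\bar k$. By \L o\'s's theorem, $k$ is an elementary substructure of $\LL$ for the language of all functions and relations on $\C$. To {\it enlarge} $k$ is to refine the partition, keeping an exponent less than $\epsilon$. Dividing each cell into $O(H^{\theta'})$ parts is always allowed if $\theta'$ is small enough.

\begin{lem}\label{unit}
Let $h_i\in\cR$ be linearly independent over $\C$, and let $c_i\in k\cap\cO$ not all lie in $\m$. Then $\sum c_ih_i(s)$ is a unit of $\cO$.
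\end{lem}

\begin{pf}
We may assume $\max|c_i|=1$. The sum is at most $H^{O(1)}$. By Lemma \ref{small} and the separation of the points, its modulus is at least $\exp(-O(\log^4H))$ at all but $O(\log^3H)$ points of each cell. The exceptions form a thin set.
\end{pf}

We regard $K$ as a subfield of $\cO$ by evaluation at $s$. Then $x=f(s)\in Z^\circ(\LL)$ is non-transversal. Our aim is to find a derivation of $\LL$ to which Proposition \ref{rigid} applies.
\medskip

\noindent{\bf (b) Analytic derivations.}
Call a $\C$-derivation $\delta$ of $\LL$ {\it analytic} if it obeys the chain rule for $\psi(\xi)$ whenever $\psi$ is a convergent complex power series and the entries of $\xi$ lie in $\m$. In particular,
\begin{equation}\label{chain}
\delta\log(\exp\xi)=\delta\xi\qquad\text{if }\xi\equiv0\bmod\m .
\end{equation}
Call a family $y=(y_i)$ in $\LL^\times$ {\it free} over a subfield $k$ if
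$$v\Bigl(\sum c_\alpha y^\alpha\Bigr)=\min v(c_\alpha y^\alpha)$$
for all polynomials over $k$. A free family is algebraically independent. The standard example is the union of a family of units whose residues are algebraically independent over $\bar k$ and a family whose values are linearly independent modulo $v(k^\times)$.

The next lemma is related to the valuation inequality of Wilkie and van den Dries \cite{vdd}.

\begin{lem}\label{der}
If $y$ is free over a base field $k$, there is an analytic $k$-derivation with arbitrarily prescribed values on the $y_i$.
\end{lem}

\begin{pf}
Let $\Omega$ be the quotient of $\Omega^1_{\LL/\C}$ by the chain rule relations. We must show that the $dy_i$ are linearly independent in $\Omega$ modulo the span of $dk$. We may assume that $y$ is finite.

{\it Step 1: if $y$ is free over $\C$, the $dy_i$ are independent in $\Omega$.} After an invertible monomial substitution, $y$ has the standard form above. A linear relation among the $dy_i$ would follow from finitely many defining relations of $\Omega$. Every element of $\LL$ is a quotient of two elements of $\m$. So there is a tuple $\xi$ in $\m$, containing all the arguments of the power series involved, such that all the elements involved lie in the fraction field of
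$$R=\{\psi(\xi);\ \psi\text{ a convergent power series}\}.$$
The ring $R$ is the local ring of an irreducible analytic germ, and $\cO$ dominates it. It suffices to show that the meromorphic functions $y_i$ have independent differentials on this germ.

By Hironaka's theorem, the germ has a projective resolution on which the $y_i$ are morphisms to $\mathbf P^1$, with zeros and poles in a simple normal crossing divisor $E$. The centre of $v$ is an irreducible projective subvariety $Y$ of the special fibre. At the generic point of $Y$, each $y_i$ is a unit times a monomial in the equations of the components of $E$ containing $Y$. The $y_i$ with independent values have independent exponent vectors. The other $y_i$ are units there, and their restrictions to $Y$ are algebraically independent. Taking first residues along $E$ and then restrictions to $Y$, we see that the $dy_i/y_i$ are independent in the fibre of $\Omega^1(\log E)$ at a general point of $Y$. This proves Step 1. The proof is valid in every elementary extension of $\LL$, with the same definitions of $\cO$ and $\m$.

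{\it Step 2.} Suppose that a non-trivial combination of the $dy_i$ lies in the span of $dc_1,\dots,dc_N$, with $c_j\in k$. This is witnessed by an existential formula in $y$ with parameters in $k$. In an elementary extension of $\LL$, take a coheir sequence $y^{(1)},\dots,y^{(N+1)}$ for $y$ over $k$. This means that each $y^{(j)}$ has the type of $y$ over $k$, and that its type over $k$ and $Y_j=(y^{(1)},\dots,y^{(j-1)})$ is finitely satisfiable in $k$.

If $Y_j$ is free over $k$, it is free over $k(y^{(j)})$. Otherwise we would have
$$
\Bigl|\sum c_\alpha(y^{(j)})Y_j^\alpha\Bigr|<\exp(-H^\beta)\max\bigl|c_\alpha(y^{(j)})Y_j^\alpha\bigr|
$$
for some $\beta>0$ and polynomials $c_\alpha$ over $k$, and the same would hold with a tuple from $k$ in place of $y^{(j)}$. By induction the whole sequence is free over $k$. By Step 1, all the $dy_i^{(j)}$ are independent. But each of the $N+1$ blocks has a non-trivial combination in the span of $dc_1,\dots,dc_N$. This is impossible.
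\end{pf}

\noindent{\bf (c) The lattice point.}
Let $b$ be the rank of the values of the elements $e^{l_i(g(s))}$ modulo the divisible group $v(k^\times)$. Enlarge $k$ until no enlargement lowers $b$. After an automorphism of $\G_m^t$, the first $b$ of these values are independent modulo $v(k^\times)$, and the others lie in $v(k^\times)$. Put
$$B_0=\G_m^b\times\{1\},\qquad A^\flat=A/B_0=V^\flat/\Lambda^\flat,$$
and let $g^\flat$ be the image of $g$ in $V^\flat$. A basis of $\Lambda^\flat$ gives a linear map $\iota:\C^m\to V^\flat$. We can write
$$
g^\flat(s)=c+\iota\lambda+u,
$$
where $c\in V^\flat(k)$ is tangent to the torus, $\lambda$ is represented by a map $I\to\Z^m$, and $|c|,|\lambda|\le H^2$. Moreover $\varpi u$ and $\Im\, l_i(u)$ are bounded, and $|\Re\, l_i(u)|\le H^\beta$ for every $\beta>0$ ($i>b$).

Choose an affine open set $U\subset A_0$ with $A|_U=U\times\G_m^t$, containing the limit along the ultrafilter of the projection of $x$. Let $y_1,\dots,y_b$ be the first $b$ fibre coordinates of $x$. Then $v(y_i)=v(e^{l_i(g(s))})$.

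Enlarge $k$ until no enlargement lowers the transcendence degree of the residue of $(\lambda,\exp u)$ over $\bar kK$. Let $k_0\supset\C$ be a maximal subfield of $k\cap\cO$; it maps isomorphically onto $\bar k$. We keep $k_0$ fixed when $k$ is enlarged later. Put
$$
\cA=k_0\otimes\cR[\sigma_1,\dots,\sigma_m]\otimes\C[A^\flat|_U],\qquad
e=g^\flat(z)-c-\iota\sigma-\tau .
$$
We regard the elements of $\cA$ as functions of $(z,\sigma,\tau)\in\C\times\C^m\times V^\flat$, by evaluating the last factor at $\exp\tau$. Each of them, and $e$, is represented by one holomorphic function for each cell. The point $p=(s,\lambda,u)$ satisfies $e(p)=0$.

\begin{lem}\label{cover}
Let $\Phi$ be a system of $q$ functions, each the real or imaginary part of an element of $\cA$ or of a coordinate of $e$, with $\Phi(p)\equiv0\bmod\m$. Suppose that its Jacobian $J$ with respect to $q$ of the real coordinates is a unit at $p$. Let $d$ be the number of remaining real coordinates. After enlarging $k$, the following hold.
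\begin{enumerate}
\item[\rm(i)] There is a zero $p^\circ\equiv p\bmod\m$ of $\Phi$, agreeing with $p$ in the remaining coordinates, such that the connected component of $\{\Phi=0,\ J\ne0\}$ containing $p^\circ$ depends only on the cell.
\item[\rm(ii)] $\td_k\lambda\le d$.
\end{enumerate}
\end{lem}

\begin{pf}
Take a small $\beta>0$, and put $M=\exp(H^{2\beta})$ and $\eta=\exp(-H^{3\beta})$, so that $|\Phi(p)|\le\eta$. We work on the polydisc $\cB$ given by $z\in\Delta_1$, $|\sigma_i|<2H^2$, $|l_i(\tau)|<2H^\beta$, and $\varpi\tau$ in a fixed small polydisc about the limit of $\varpi u$. Our holomorphic functions are bounded by $\exp(O(H^\beta))$ on the polydisc whose radii are $1+(\log H)^{-2}$ times larger. So $\Phi$ has $C^2$ norm at most $M$ on $\cB$, and its Taylor polynomial $\tilde\Phi$ of degree $[H^{4\beta}]$ approximates it there within $\eta$ in that norm. Let $\tilde J$ be the Jacobian of $\tilde\Phi$, and put
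$$
X=\{\tilde\Phi=0,\ |\tilde J|>1/M\}\cap\cB',
$$
where $\cB'$ is $\cB$ with each radius reduced by $1/H$. This semi-algebraic set has dimension at most $d$ and depends only on the cell.

Apply the quantitative inverse function theorem in the $q$ chosen coordinates, noting that $\eta$ is smaller than every fixed power of $1/M$. It moves $p$ by at most $M^{O(1)}\eta$ to a point $\tilde p\in X$. It also gives a continuous map $X\to\{\Phi=0,\ J\ne0\}$ that moves points by at most $M^{O(1)}\eta$. Let $p^\circ$ be the image of $\tilde p$.

We now use the algebraic lemma of Yomdin and Gromov in the form of Binyamini and Novikov (\cite{bn}, Theorem 1). It says that a $d$-dimensional semi-algebraic subset of $[0,1]^N$, defined by polynomials whose degrees sum to $\gamma$, is the union of at most $\mathrm{poly}_N(\gamma)\rho^d$ images of $(0,1)^d$ under maps whose derivatives of order $\alpha$ are at most $\alpha!$ for $|\alpha|\le\rho$. Put $Q=[H^3]$. For each fixed $\rho$, the set $Q^{-1}X$ is thus covered by $O(H^{O(\beta)})$ such charts, with an exponent independent of $\rho$. Divide each cell according to the chart containing $Q^{-1}\tilde p$. Since charts are connected, this proves (i).

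For (ii) we use the determinant method \cite{bp}, \cite{pi}. If $d=0$, the chart determines $\lambda$. Let $d\ge1$, fix a small $\theta'>0$, and cut the domains of the charts into cubes of side at most $H^{-\theta'}$. Divide the cells accordingly. Choose $d+1$ coordinates of $\lambda$, and consider the $D\sim a^{d+1}$ monomials of degree at most $a$ in them. Form the determinant of their values at $D$ points $\lambda/Q$ from one new cell. If $\rho\ge D$, Taylor expansion on the cube bounds it by
$$
O\bigl(H^{-\theta'E}+M^{O(1)}\eta\bigr),\qquad E\sim D^{1+1/d}.
$$
It is also a rational number with denominator dividing $Q^{aD}$. Since $E/(aD)\to\infty$ with $a$, it vanishes for a large fixed $a$. So the chosen coordinates satisfy a non-zero polynomial equation of degree at most $a$ that depends only on the cell.
\end{pf}

\noindent{\bf (d) Construction of the derivations.}

\begin{prop}\label{exact}
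After enlarging $k$ and renumbering the $\lambda_i$, there is an integer $\mu\ge1$ with $\td_k\lambda\le\mu$ and the following property. There are $k$-derivations $\delta$ of $\LL$, with arbitrarily prescribed values on $s,\lambda_1,\dots,\lambda_{\mu-1},y_1,\dots,y_b$, such that
\begin{equation}\label{system}
\delta h=h'\,\delta s\quad(h\in K),\qquad
\delta\log(\exp u)+\iota\,\delta\lambda=(g^\flat)'\,\delta s .
\end{equation}
\end{prop}

\begin{pf}
Let $\p=\{P\in\cA;\ P(p)\in\m\}$, and let $L_0$ be the fraction field of $\cA/\p$. By Lemma \ref{unit}, $L_0$ contains $k_0K$. Let $\cD$ be the space of vectors $(\dot z,\dot\sigma,\dot\tau)$ over $L_0$ annihilated by $de$ and by all $dP$ with $P\in\p$. Put $\mu=\dim\cD$. Each vector in $\cD$ defines a $k_0$-derivation of $L_0$.

Choose $P_i\in\p$ forming a regular system of parameters of $\cA_\p$. Their differentials are independent modulo $\p$. Add coordinates of $e$ to obtain a system $\Psi$ whose differentials are independent modulo $\p$ and cut out $\cD$.

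{\it Step 1: the projection of $\cD$ to $\dot\sigma$ is injective.} Otherwise $(1,0,(g^\flat)')\in\cD$. By Lemma \ref{dense}, the residue of $\exp u$ is then generic in $A^\flat$ over $\bar k$. Together with the $y_i$, this gives $n$ elements of $k(x)$ that are free over $k$. That contradicts $x\in Z$.

{\it Step 2: $\td_k\lambda\le\mu$.} Consider the real system $(\Re\Psi,\Im\Psi,\Im\sigma)$. By Step 1, the kernel of its differential at $p$ modulo $\m$ has real dimension at most $\mu$. Apply Lemma \ref{cover}(ii) to a maximal independent subsystem.

{\it Step 3: an exact solution near $p$.} Choose $\mu$ complex coordinates whose differentials form a basis of $\cD^*$. Apply Lemma \ref{cover}(i) to $(\Re\Psi,\Im\Psi)$, with these as the remaining coordinates. We get a point $p^\circ$ on a connected complex manifold $Y\subset\{\Psi=0\}$ that depends only on the cell.

For each $P\in\p$ there is $P'\in\cA\setminus\p$ with $P'P\in(P_i)$, and $P'(p^\circ)$ is a unit. Hence $P$ vanishes on $Y$ near $p^\circ$, and so on all of $Y$. Thus evaluation at $p^\circ$ embeds $L_0$ into $\cO$.

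Let $\psi$ be $z$ or a coordinate of $e$, and suppose that $d\psi$ vanishes on $\cD$. Then the minors expressing the dependence of $d\psi$ on $d\Psi$ lie in $\p$, so $\psi$ is constant on $Y$. It follows that $\psi(p^\circ)\in k$. In particular,
$$e(p^\circ)\in V^\flat(k).$$
Also $dz$ does not vanish on $\cD$, because $s$ is congruent to no element of $k$, by Lemma \ref{unit}. So $\mu\ge1$, and by Step 1 we can make the above construction with the coordinates $z,\sigma_1,\dots,\sigma_{\mu-1}$, after renumbering. Then
$$p^\circ=(s,\lambda^\circ,u^\circ),\qquad\lambda_i^\circ=\lambda_i\quad(i<\mu),$$
and $L_0$ is identified with $k_0K(\lambda^\circ,\exp u^\circ)\subset\cO$.

{\it Step 4: passage from $p^\circ$ to $p$.} The vectors of $\cD$ give $k_0$-derivations $\delta$ of $L_0$ with prescribed values on $s,\lambda_1,\dots,\lambda_{\mu-1}$. They satisfy \eqref{system} with $(\lambda^\circ,u^\circ)$ in place of $(\lambda,u)$. By Lemma \ref{unit} and the two minimal choices in (c), a transcendence basis of $L_0/k_0$ together with $y_1,\dots,y_b$ is free over the present $k$. By Lemma \ref{der}, $\delta$ extends to an analytic $k$-derivation of $\LL$ with prescribed $\delta y_i$.

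Put $\xi=u-u^\circ\equiv0\bmod\m$. Then $\xi+\iota(\lambda-\lambda^\circ)=e(p^\circ)$ is annihilated by $\delta$. By \eqref{chain},
$$
\delta\log(\exp u)+\iota\,\delta\lambda
=\delta\log(\exp u^\circ)+\delta\xi+\iota\,\delta\lambda
=\delta\log(\exp u^\circ)+\iota\,\delta\lambda^\circ ,
$$
which proves \eqref{system}.
\end{pf}

\noindent{\bf (e) End of the proof.}
Take derivations as in Proposition \ref{exact} that are dual to $s,\lambda_1,\dots,\lambda_{\mu-1},y_1,\dots,y_b$. Let $\partial$ be the first of them; it extends $d/dz$. Let $\cE$ consist of the other $\mu-1+b$, and let $C\supset kK$ be their common field of constants.

Apply Lemma \ref{ax} on $A^\flat$ to $\exp u$ and $w=\iota\lambda$, with $F=C$. Let $B\subset A$ be the preimage of the resulting subgroup. Then $x\bmod B$ is defined over $C$, and by \eqref{system} so is $w\bmod\Lie B$. The components of $\omega$ have rank at least $\dim B-b$, and $\cE$ annihilates them. Since the derivations in $\cE$ are independent on $C(x,\lambda)$, we get
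\begin{equation}\label{td}
\td_C(x,\lambda)\ge\dim B+\mu-1 .
\end{equation}

The number $\td_C\lambda$ is $\mu$ or $\mu-1$. Suppose that it is $\mu$. Then it equals $\td_k\lambda$, so $k(\lambda)\cap C=k$, and $w\bmod\Lie B$ is defined over $k$. Hence $\partial\log x\equiv g'\bmod\Lie B$. But \eqref{td} gives $\td_Cx\ge\dim B-1$, contradicting Lemma \ref{transv}.

So $\td_C\lambda=\mu-1$, and \eqref{td} shows that $x$ is generic in $x+B$ over $C$. Thus $x+B\subset Z$, which forces $B=0$. Now $A^\flat=A$, and $w$ is defined over $k(\lambda)\cap C$, so $\td_kw\le1$. Proposition \ref{rigid} gives $\partial\log x=0$, that is, $\partial u=0$.

Consequently $g=c+u+w$ has transcendence degree at most one over the constants of $\partial$. These are linearly disjoint from $K$ over $\C$, by the Wronskian criterion. So $g(\C)$ lies on an algebraic curve, and we are in the case where $f$ is injective on each $\Sigma_j$.

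The field $k(g,w)$ has transcendence degree at most two over $k$. Since $\partial g\ne0$ and $\partial u=0$, the point $u$ lies on an algebraic curve $\Gamma$ defined over $k$. Consider the set of $u'\in\Gamma$ with $\exp(c+u')\in Z$, where $\varpi u'$ and the $\Im\, l_i(u')$ are confined to large fixed open balls. It contains $u$ and depends only on the cell. It belongs to a definable family in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{dm}, so the number of its isolated points is bounded.

The point $u$ is isolated in this set. Otherwise, at the index in question, $\exp(c+\cdot)$ maps a branch of $\Gamma$ through $u$ into $Z$. Apply Lemma \ref{ax} to this branch, with $F=\C$ and $w=-u'$. As the derivation along the branch annihilates $\omega$, we get $\dim B\le\td_\C\exp(c+u')$ for the subgroup $B\ne0$ of that lemma. So the image of the branch is Zariski dense in a positive-dimensional coset. This coset lies in $Z$ and contains $f(s)$, contrary to $f(s)\in Z^\circ$.

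Hence, on a set in the ultrafilter, $f(s)$ takes a bounded number of values on each cell. Since $f$ is injective on $\Sigma_j$, that set is thin. This contradiction proves Theorem \ref{count}. \hfill{\it Q.E.D.}

\end{document}
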